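\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=0.25em,topsep=0.4em}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{How Much Trust Does an Alibi Need?}\\
\large A Short Proof That Spending Risk Raises Opportunistic Rents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A government that keeps its tax revenue can pass for one that had a large bill to pay. Lukyanov and Ly show that such a government gains from a mean-preserving spread of legitimate spending needs. We give a shorter proof, starting from the primitives of their model. Writing Bayes' rule against the distribution of all observed levies determines the opportunist's strategy in one step. The prior is then an explicit function of the opportunist's value, and a single sign test yields the three equilibrium regimes, the convex-order theorem, and its strictness condition. The argument needs no density for spending needs. We also show that the gain is strict exactly when the two distributions differ above the mimicry cutoff, and recover the curvature condition for general continuation prizes without an approximation argument.
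\end{abstract}

\noindent\textbf{Keywords:} government reputation; mimicry; convex order; Bayes' rule.\\
\textbf{JEL codes:} D82; D83; H11.

\section{Introduction}

Consider citizens who receive a tax bill and cannot check what it pays for. An honest government sends a large bill when its expenses are large. A dishonest one may send the same bill and keep the money. The more often it does so, the less that bill reassures anyone, and the less citizens produce afterwards. Their initial trust thus limits what a dishonest government can earn.

\citet{LL}, henceforth LL, study this situation in a two-period model. Their main result, Theorem 4.1, is that riskier legitimate needs weakly raise the opportunist's lifetime value, with an exact condition for a strict gain. Most of the work lies in the equilibrium characterization on which the comparison rests. LL measure the opportunist's levies against the honest ones. They exclude singular and off-support levies by dominance, exclude mimicry of small levies, and use Lebesgue points to exclude gaps among large levies. They then solve for the value, treating economies with and without mimicry separately. A lemma on the derivatives of the likelihood, its kink, and the range on which its integral strictly decreases supports both this solution and the comparison.

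This paper shortens the argument by two changes. The first is to measure levies against their distribution $N$ pooled over both types. If $p$ is the prior probability of honesty, $F$ the honest levy distribution, and $\mu$ the posterior, Bayes' rule is $pF=\mu N$. This identity holds for every strategy, singular or not, so nothing has to be excluded beforehand. Incentives determine $\mu$ and make it positive. Dividing by $\mu$ gives $N$, and all the exclusions just listed follow from that division.

The second change is to solve for the prior. With $k(x)=\max\{1,x^{-\gamma}\}$, where $\gamma$ is the curvature of labor cost, the prior that gives the opportunist value $V$ satisfies
\[
 \frac1p=k(V)\;\E\,k\!\left(\frac{V-G}{\beta}\right).
\]
Here $G$ is the need and $\beta$ the discount factor. The right-hand side strictly decreases in $V$ for as long as it exceeds one. Since $1/p>1$, one argument gives a unique solution in every regime. Since $k$ is the maximum of two convex functions, a spread of $G$ weakly lowers the trust required to earn any given value. That is the theorem.

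The model, the theorem, and an equivalent form of this equation are due to LL. So is the final step, in which convexity of an integrand moves a root. Our contribution is the shorter route to that step. It uses none of their results, and its one external input is the textbook theorem on differentiation of measures.\footnote{LL also use differentiation theory, through Lebesgue points. Appendix \ref{app:bayes} proves the special case needed here in a few lines, without a covering lemma.}

The proof gives somewhat more than the original statement. Needs may have atoms or gaps in their support. The strictness condition can be read directly from the two distributions. Finally, when LL's curvature condition on a general continuation prize fails, a counterexample is obtained by choosing the prior last. We do not revisit their analysis of audits or proportional taxation.

\subsection{Related literature}

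The closest work is LL, whose proof is the only earlier one we know. Theorems \ref{thm:regimes}, \ref{thm:main}, and \ref{thm:curvature} below contain their Theorems 3.2, 4.1, and 4.2. Their model belongs to the literature on government reputation that includes \citet{Phelan}. When the only choice is whether to confiscate, as there and in \citet{LLcapital}, the posterior after restraint is the prior divided by the total probability of restraint. We use the same relation levy by levy. Working with the odds against a committed type, under that type's own distribution, is a familiar device from \citet{FL}.

A similar equilibrium structure appears in models of lying with image concerns, where liars spread themselves over high reports and a larger payment is offset by greater suspicion; see \citet{GKS}, \citet{ANR}, and \citet{KS}. The risk comparison is that of \citet{RS70}, and signing the response of a root through the convexity of an integrand goes back at least to \citet{RS71}. The averaging argument in Appendix \ref{app:bayes} is a one-dimensional case of one in \citet{Aldaz}.

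Section \ref{sec:model} restates the model. Section \ref{sec:equilibrium} presents the sign test, and Section \ref{sec:risk} applies it to spending risk. Proofs are in the appendices.

\section{Environment}
\label{sec:model}

\subsection{Types, needs, and production}

The model is that of LL, without their requirement that needs have a positive continuous density. A government lasts two periods and is honest with probability $p\in(0,1)$. Otherwise it is an opportunist. In each period, atomistic citizens supply labor $\ell$ at cost $\ell^{1+\gamma}/(1+\gamma)$, with $\gamma>0$, before the government acts. Output equals labor.

Let $L$ be first-period output. The honest type levies its privately observed need $G$, which has distribution $F$. The opportunist either confiscates $L$ or imposes an ordinary lump-sum levy $g\in[0,L)$. Its strategy is a Borel measure $M$ on $[0,L)$ of mass $m\leq1$, and it confiscates with the remaining probability $e=1-m$. Citizens keep their marginal product unless there is confiscation, so optimal labor supply is given by
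\begin{equation}
 L^\gamma=p+(1-p)m.
 \label{eq:labor}
\end{equation}
Thus $r\leq L\leq1$, where $r=p^{1/\gamma}$. We maintain LL's solvency condition.

\begin{assumption}
\label{ass:solvency}
The distribution $F$ is a Borel probability measure with compact support in $[0,\infty)$, and $\overline g=\max\supp F<r$.
\end{assumption}

In the second period, the honest type takes nothing and the opportunist takes everything. Citizens who assign probability $\mu$ to honesty therefore produce $C(\mu)=\mu^{1/\gamma}$. With discount factor $\beta\in(0,1]$, an ordinary levy $g$ followed by posterior $\mu(g)$ pays the opportunist $g+\beta C(\mu(g))$.

\subsection{Beliefs and equilibrium}

The pooled measure of ordinary levies is
\[
 N=pF+(1-p)M.
\]
By \eqref{eq:labor}, its total mass is $L^\gamma$. Put $I_\varepsilon(g)=(g-\varepsilon,g+\varepsilon)$. LL call beliefs \emph{regular} when:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
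\item $\mu(g)=\lim_{\varepsilon\downarrow0}pF(I_\varepsilon(g))/N(I_\varepsilon(g))$ at ordinary levies where the denominators are positive;
\item the limit exists throughout $\supp F$;
\item the posterior is zero after confiscation, on any singular part of $M$, and outside $\supp F$.
\end{enumerate}
In particular, confiscation pays $L$. A \emph{regular equilibrium} is a triple $(L,M,\mu)$ such that \eqref{eq:labor} holds, beliefs are regular, and the opportunist optimizes. If $V$ denotes its expected payoff, the last requirement says that no action pays more than $V$ and that the chosen action pays $V$ almost surely.

We use the following standard fact \citep[Theorem 2.12]{Mattila}. If $\nu\ll N$ are finite Borel measures on the line, then $\nu(I_\varepsilon(g))/N(I_\varepsilon(g))$ converges to $(d\nu/dN)(g)$ for $N$-almost every $g$.\footnote{The theorem is usually stated for closed intervals. An open interval is an increasing union of concentric closed ones, so the limit is the same.} Because $pF\leq N$, it applies to $\nu=pF$ whatever the opportunist does. Writing $uN$ for the measure with density $u$ relative to $N$, condition (a) thus gives Bayes' rule in the form
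\begin{equation}
 pF=\mu N,\qquad (1-p)M=(1-\mu)N.
 \label{eq:bayes}
\end{equation}

\section{Equilibrium: trust and value}
\label{sec:equilibrium}

Output in each period is subject to two ceilings. It cannot exceed one, and it cannot offer the opportunist more than $V$. If output is below one, citizens must expect the opportunist to take the action in question, and then that action pays exactly $V$. One of the ceilings therefore binds:
\begin{equation}
 L=\min\{1,V\},\qquad
 C(\mu(g))=\min\left\{1,\frac{V-g}{\beta}\right\}.
 \label{eq:ceilings}
\end{equation}
For $x>0$ and $g<v$, define
\[
 k(x)=\max\{1,x^{-\gamma}\},\qquad
 k_v(g)=k\!\left(\frac{v-g}{\beta}\right).
\]
Then \eqref{eq:ceilings} says that $L^\gamma=1/k(V)$ and $\mu=1/k_V$. Bayes' rule gives $N=pk_VF$, and this measure must have mass $L^\gamma$. We are led to the product
\begin{equation}
 \Phi_F(v)=k(v)\,\E_F k_v(G),\qquad v>\overline g.
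 \label{eq:Phi}
\end{equation}
It does not involve $p$. Its reciprocal is the trust required for value $v$: the opportunist earns more than $v$ exactly when the actual prior is higher.

\begin{proposition}
\label{prop:test}
Under Assumption \ref{ass:solvency}, exactly one regular equilibrium exists. It has $L=\min\{1,V\}$ and $N=pk_VF$, and its value satisfies
\begin{equation}
 \boxed{\sgn(V-v)=\sgn\bigl(p\,\Phi_F(v)-1\bigr)\quad\text{for every }v>\overline g.}
 \label{eq:test}
\end{equation}
\end{proposition}

Each remaining result comes from a choice of $v$ in \eqref{eq:test}. To state the results in LL's notation, let
\[
 J_F(v)=\E_Fk_v(G)-1
 =\E_F\left[\left(\frac{\beta}{v-G}\right)^\gamma-1\right]_+.
\]
The choices $v=r$ and $v=1$ give their classification.

\begin{theorem}
\label{thm:regimes}
The equilibrium value is the only solution above $\overline g$ of
\begin{equation}
 p[1+J_F(V)]=\min\{V^\gamma,1\}.
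 \label{eq:root}
\end{equation}
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item If $r\geq\overline g+\beta$, then $V=L=r$ and $m=0$.
\item If $r<\overline g+\beta$ and $p[1+J_F(1)]<1$, then $V=L\in(r,1)$, $m=(V^\gamma-p)/(1-p)$, and $e=(1-V^\gamma)/(1-p)$.
\item If $r<\overline g+\beta$ and $p[1+J_F(1)]\geq1$, then $V\in[1,\overline g+\beta)$, $J_F(V)=(1-p)/p$, and $m=L=1$. Here $V=1$ exactly when $p[1+J_F(1)]=1$.
\end{enumerate}
The quantities $V$, $L$, $m$, and $e$ are continuous in $(p,\beta,\gamma,F)$, including at the regime boundaries, when $F$ varies in the weak topology on a fixed interval $[0,b]$ with $b<r$.
\end{theorem}

These are LL's regimes of betrayal only, mimicry and betrayal, and full mimicry. In all three, $M$ is proportional to $(k_V-1)F$, so the opportunist imitates only levies above $V-\beta$. We call such needs \emph{active}. The classification helps to interpret the risk comparison, but the proof of that comparison does not use it.

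\section{Spending risk and the opportunist's value}
\label{sec:risk}

\subsection{The convex-order theorem}

Fix $p$, $\beta$, and $\gamma$. The distribution $F_2$ is a mean-preserving spread of $F_1$, written $F_1\preceq_{cx}F_2$, if $\E_{F_2}\phi(G)\geq\E_{F_1}\phi(G)$ for all convex $\phi$.\footnote{A convex Lipschitz function on a compact interval containing both supports extends to a convex function on the line, so the inequality applies to it. All the convex functions we use are of this kind.} To compare the two economies, we ask whether the prior is high enough for the opportunist facing $F_2$ to earn what it earned under $F_1$.

\begin{theorem}
\label{thm:main}
Let $F_1\preceq_{cx}F_2$ both satisfy Assumption \ref{ass:solvency}, and let $V_1$ and $V_2$ be the equilibrium values. Then $V_2\geq V_1$, and the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
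\item $V_2>V_1$;
\item $J_{F_2}(V_1)>J_{F_1}(V_1)$;
\item the restrictions of $F_1$ and $F_2$ to $(V_1-\beta,\infty)$ are different measures.
\end{enumerate}
If $V_1<1$, a strict gain in value strictly raises $L$ and $m$ and strictly lowers $e$. If $V_1\geq1$, then $m=L=1$ in both economies.
\end{theorem}

Without (iii), and for positive continuous densities, this is LL's main theorem. Condition (iii) makes explicit their point that only the upper tail matters: any change at all in the distribution of active needs produces a strict gain. It could also be deduced from their integral representation of $J_{F_2}-J_{F_1}$ in terms of expected excess needs. Our proof does without that representation.

\subsection{The curvature condition}

Now let the terminal prize be any continuous $C:[0,1]\to[0,1]$ with $C(0)=0$ and $C(1)=1$ that is twice continuously differentiable, with $C'>0$, on $(0,1)$. The two ceilings in \eqref{eq:ceilings} are unchanged. We keep the factor $k(v)$ in \eqref{eq:Phi} and redefine the reciprocal posterior as
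\begin{equation}
 k_v(g)=\frac{1}{C^{-1}\bigl(\min\{1,(v-g)/\beta\}\bigr)},\qquad g<v.
 \label{eq:general}
\end{equation}
LL's likelihood kernel is $k_v-1$, and $J_F(v)$ again denotes its expectation. Their curvature condition says that the prize is convex as a function of $1/\mu$.

\begin{theorem}
\label{thm:curvature}
Proposition \ref{prop:test} and Theorem \ref{thm:regimes} hold for every such $C$. The function $k_v$ is convex for every $v$ if and only if
\begin{equation}
 2C'(\mu)+\mu C''(\mu)\geq0\quad\text{on }(0,1).
 \label{eq:curvature}
\end{equation}
\begin{enumerate}[label=(\alph*),leftmargin=2.3em]
\item If \eqref{eq:curvature} holds, so does Theorem \ref{thm:main} with (iii) omitted. If it holds strictly everywhere, (iii) may be retained.
\item Suppose \eqref{eq:curvature} fails at some point, and fix any $\beta$ and $\gamma$. There is $\delta>0$ such that every $F_1$ on $[0,\delta]$ admits a prior with the following properties: $\delta<r<V_1<1$, all needs in $[0,\delta]$ are active, and every mean-preserving spread $F_2$ on $[0,\delta]$ with larger variance gives $V_2<V_1$.
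\end{enumerate}
\end{theorem}

For a reversal within LL's class of densities, take $F_1$ uniform on $[\delta/3,2\delta/3]$ and widen the interval symmetrically by any amount up to $\delta/3$ on each side. LL obtain their reversal by smoothing a point mass and following the equilibrium as it moves. Choosing $p=1/\Phi_{F_1}(V)$ places the equilibrium at the desired value exactly.

\section{Conclusion}

Spending risk helps the opportunist because the reciprocal of the posterior is convex in the levy. Bayes' rule, written for the pooled levy distribution, turns the average of that reciprocal into the trust required for a given value. A spread reduces the requirement, so the same trust supports a weakly higher value. This reasoning needs neither a smooth distribution of needs nor knowledge of the regime. Like the original theorem, it does rely on solvency and on regular beliefs.

\appendix

\section{Proofs}
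\label{app:proofs}

LL's main theorem requires only the proof of Proposition \ref{prop:test} and the first paragraph of the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:test}]
We show that an equilibrium value solves $p\Phi_F(V)=1$, that this equation has a single crossing, and that its solution is an equilibrium value.

Take a regular equilibrium. Confiscation gives $L\leq V$, with equality if $m<1$, that is, if $L<1$. Hence $L=\min\{1,V\}$, or $L^\gamma=1/k(V)$. Likewise, every ordinary levy satisfies $C(\mu(g))\leq(V-g)/\beta$, with equality $M$-almost everywhere. Since $(1-p)M=(1-\mu)N$, equality holds $N$-almost everywhere on $\{\mu<1\}$. Hence $C(\mu(g))=\min\{1,(V-g)/\beta\}$, or $\mu=1/k_V$, holds $N$-almost everywhere. Here $k_V$ is finite because $g<L\leq V$. Multiplying $pF=\mu N$ by $k_V$ gives
\[
 N=pk_VF.
\]
Total masses give $1/k(V)=p\,\E_Fk_V(G)$, which is $p\Phi_F(V)=1$. Moreover, $V$ determines $L$ and $N$, hence $M$, and hence $\mu$ by regularity.

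Both factors of $\Phi_F$ are continuous, non-increasing, and at least one on $(\overline g,\infty)$. If $\Phi_F(v)>1$, then either $k(v)>1$, or $k_v(G)>1$ with positive probability. Each of these quantities, when above one, strictly falls as $v$ rises. So $\Phi_F(w)<\Phi_F(v)$ for all $w>v$. Since
\[
 \Phi_F(r)\geq k(r)=1/p>1=\Phi_F(2),
\]
there is exactly one solution $V$, it is at least $r$, and \eqref{eq:test} holds.

Given this $V$, put $N=pk_VF$. Then $N\geq pF$ and $N$ has mass $1/k(V)\leq1$. Thus $M=(N-pF)/(1-p)$ is a measure of mass at most one, and \eqref{eq:labor} gives $L=\min\{1,V\}>\overline g$, so its levies are feasible. At any $g\in\supp F$, the ratio $N(I_\varepsilon(g))/(pF(I_\varepsilon(g)))$ is an average of the continuous function $k_V$ near $g$ and tends to $k_V(g)$. As $M\ll F$, the beliefs equal to $1/k_V$ on $\supp F$ and to zero elsewhere are regular. A levy in $\supp F$ then pays $\min\{g+\beta,V\}$, which equals $V$ on the set $\{k_V>1\}$ that carries $M$. Other levies pay $g<L\leq V$. Confiscation pays $\min\{1,V\}$, which equals $V$ if $m<1$. The opportunist therefore optimizes, with value $V$.
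\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regimes}]
Equation \eqref{eq:root} is $p\Phi_F(V)=1$ divided by $k(V)$. Observe that
\[
 p\Phi_F(r)=1+J_F(r),\qquad p\Phi_F(1)=p[1+J_F(1)],
\]
and that $J_F(v)>0$ exactly when $v<\overline g+\beta$. The test \eqref{eq:test} thus locates $V$ relative to $r$ and $1$ as claimed. The formulas follow from $L=\min\{1,V\}$, \eqref{eq:labor}, and \eqref{eq:root}. In case (iii), $J_F(V)>0$ gives $V<\overline g+\beta$.

For fixed $v>b$, the number $p\Phi_F(v)$ is continuous in $(p,\beta,\gamma,F)$. For small $\varepsilon>0$, the inequalities $p\Phi_F(V-\varepsilon)>1>p\Phi_F(V+\varepsilon)$ therefore persist at nearby parameters, where \eqref{eq:test} puts the value within $\varepsilon$ of $V$. Continuity of $L$, $m$, and $e$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The value $V_1\geq r$ exceeds both supports, and $p\Phi_{F_1}(V_1)=1$. Applying \eqref{eq:test} to $F_2$ at $v=V_1$ gives
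\begin{equation}
 \sgn(V_2-V_1)
 =\sgn\bigl(\Phi_{F_2}(V_1)-\Phi_{F_1}(V_1)\bigr)
 =\sgn\bigl(\E_{F_2}k_{V_1}-\E_{F_1}k_{V_1}\bigr).
 \label{eq:compare}
\end{equation}
The last difference is $J_{F_2}(V_1)-J_{F_1}(V_1)$. It is non-negative because $k_{V_1}$ is the maximum of two convex functions. This proves $V_2\geq V_1$ and the equivalence of (i) and (ii). The claims about $L$, $m$, and $e$ follow from $L=\min\{1,V\}$ and \eqref{eq:labor}.

For the additional condition (iii), let $c=V_1-\beta$. Since $k_{V_1}-1$ vanishes on $(-\infty,c]$, (ii) implies (iii). Conversely, suppose (ii) fails, so that $\E_{F_2}k_{V_1}=\E_{F_1}k_{V_1}$. Let $\eta$ be smooth with compact support in $(c,V_1)$. On that interval $k_{V_1}''$ is continuous and positive, so both $k_{V_1}+\varepsilon\eta$ and $k_{V_1}-\varepsilon\eta$ are convex for small $\varepsilon>0$. Convex order applied to these two functions gives $\E_{F_2}\eta=\E_{F_1}\eta$. The distributions therefore agree on $(c,V_1)$, and neither has mass in $[V_1,\infty)$.
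\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
The first two proofs use only that $C$ is an increasing homeomorphism of $[0,1]$ and that $C(1/k_v(g))=\min\{1,(v-g)/\beta\}$. They apply unchanged to \eqref{eq:general}, as does \eqref{eq:compare}.

The function $K(x)=1/C^{-1}(x)$ on $(0,1]$ is the inverse of $H(s)=C(1/s)$ on $[1,\infty)$. At $s=1/\mu>1$ we have $H'(s)<0$ and $H''(s)=\mu^3[2C'(\mu)+\mu C''(\mu)]$. Hence $K''(C(\mu))=-H''(s)/H'(s)^3$ has the sign of $2C'(\mu)+\mu C''(\mu)$, and $K$ is convex exactly under \eqref{eq:curvature}. In that case $k_v$ is a decreasing convex function of the concave function $\min\{1,(v-g)/\beta\}$, so it is convex. Conversely, convexity of $k_v$ on $[v-\beta,v)$ is convexity of $K$. Part (a) now follows from the proof of Theorem \ref{thm:main}, whose second paragraph applies whenever $K''>0$.

For (b), let \eqref{eq:curvature} fail at $\mu_0$ and set $V=\beta C(\mu_0)\in(0,\beta)$. Then $k_V''(0)<0$. Choose $\delta\in(0,V)$ so small that $k_V''<0$ on $[0,\delta]$ and $\delta^\gamma k_V(\delta)<V^\gamma$. Given $F_1$ on $[0,\delta]$, put
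\[
 p=\frac1{\Phi_{F_1}(V)}=\frac{V^\gamma}{\E_{F_1}k_V(G)}.
\]
Since $1<k_V\leq k_V(\delta)$ on $[0,\delta]$, we obtain $\delta^\gamma<p<V^\gamma$, that is, $\delta<r<V<1$. Solvency holds, \eqref{eq:test} gives $V_1=V$, and all needs in $[0,\delta]$ are active because $V<\beta$. For small $\varepsilon>0$, the function $k_V(g)+\varepsilon g^2$ is concave on $[0,\delta]$. A mean-preserving spread on that interval with larger variance therefore strictly lowers $\E k_V$, and \eqref{eq:compare} gives $V_2<V_1$.
\end{proof}

\section{Bayes' rule from local likelihood ratios}
\label{app:bayes}

Regularity already assumes that the local ratios converge, so \eqref{eq:bayes} needs less than the full differentiation theorem. The following argument can replace that citation. It specializes the averaging bound of \citet{Aldaz} to the line.

For $u\in L^1(N)$ and $g\in\supp N$, let $A_\varepsilon u(g)$ be the $N$-average of $u$ over $I_\varepsilon(g)$. Each of the two halves $(y-\varepsilon,y]$ and $(y,y+\varepsilon)$ of $I_\varepsilon(y)$ is contained in $I_\varepsilon(g)$ whenever $g$ belongs to that half. Each half thus contributes at most one to the inner integral in the Tonelli bound
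\[
 \int|A_\varepsilon u|\dd N
 \leq\int|u(y)|\int_{I_\varepsilon(y)}\frac{dN(g)}{N(I_\varepsilon(g))}\dd N(y)
 \leq2\int|u|\dd N.
\]
For $u$ continuous on $[0,1]$, $A_\varepsilon u\to u$ uniformly on $\supp N$. Such functions are dense in $L^1(N)$, so the bound gives $A_\varepsilon u\to u$ in $L^1(N)$ for every $u$. Now take $u=d(pF)/dN$. Then $A_\varepsilon u$ is the ratio in condition (a), which converges to $\mu$ at $N$-almost every levy: by (b) on $\supp F$, and because it is eventually zero elsewhere. The two limits must agree, which proves $pF=\mu N$.

\end{document}
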